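\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}

\newcommand{\EX}{\mathbf{E}}
\newcommand{\var}{\mathbf{Var}}
\newcommand{\eps}{\epsilon}
\newcommand{\load}{\mathrm{load}}
\newcommand{\oN}{\overline{N}}
\newcommand{\Sample}{\texttt{Sample}}
\newcommand{\Close}{\texttt{Close}}
\newcommand{\Count}{\texttt{Count}}
\newcommand{\Estimate}{\texttt{Estimate}}
\newcommand{\procbox}[1]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}#1\end{minipage}}\par\medskip}

\title{A Short Proof of the Optimal Bounds for\\ Counting Triangles in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
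\maketitle

\begin{abstract}
Eden, Levi, Ron and Seshadhri determined, up to ${\rm poly}(\log n,1/\eps)$ factors, how many degree, neighbor and pair queries are needed for a $(1\pm\eps)$-approximation of the number $t$ of triangles in a graph with $n$ vertices and $m$ edges. We give a short, self-contained proof of their upper and lower bounds.

The algorithm repeats a single, exactly unbiased estimator, and the only tail bound in its analysis is Chebyshev's inequality. No logarithmic factors are lost: the expected running time is $O(\eps^{-2}(n/t^{1/3}+m^{3/2}/t))$, and for constant $\eps$ the expected number of queries is $O(n/t^{1/3}+\min\{m,m^{3/2}/t\})$. This matches the lower bound up to a constant factor.
\end{abstract}

\section{Introduction}

Triangle counting is one of the central problems in the study of sublinear-time graph algorithms. Such an algorithm sees its input only through queries. It may ask for the degree of a vertex, for the $i$th neighbor of a vertex, or whether two given vertices are adjacent.

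Eden, Levi, Ron and Seshadhri~\cite{ELRS} gave the first algorithm for the problem in this model and proved it nearly optimal. Both halves of their proof are long. The simplest later proofs that we know of are those of Eden, Levi, Ron and Rubinfeld~\cite{ELRR} for the upper bound and of Eden and Rosenbaum~\cite{ERlb} for the lower bound. The first combines three samplers, a preprocessing step, an algorithm for counting edges and a general search theorem. The second rests on the communication complexity of set disjointness. Here we prove both bounds from scratch, using none of these components.

\subsection{Results}

Suppose that the input graph has $n$ vertices, $m$ edges and $t\ge1$ triangles. Our algorithm receives only $n$ and $\eps\in(0,1)$, and with probability at least $5/6$ its output is within a factor $1\pm\eps$ of $t$ (Theorem~\ref{thm:upper}). Its expected query complexity and expected running time are, respectively,
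\[
O\!\left(\frac{n}{\eps^2t^{1/3}}+\min\left\{m,\frac{m^{3/2}}{\eps^2t}\right\}\right)
\qquad\text{and}\qquad
O\!\left(\frac{n}{\eps^2t^{1/3}}+\frac{m^{3/2}}{\eps^2t}\right).
\]
These are the bounds of~\cite{ELRS}, with $\eps^{-2}$ in place of ${\rm poly}(\log n,1/\eps)$. We are not aware of an earlier version without logarithmic factors. We also reprove the lower bound of
\[
\Omega\!\left(\frac{n}{t^{1/3}}+\min\left\{m,\frac{m^{3/2}}{t}\right\}\right)
\]
queries for any multiplicative approximation (Theorem~\ref{thm:lower}).

\subsection{Overview of the algorithm}

The estimator has one parameter $\tau$, whose intended value is about $t^{1/3}$. It finds each triangle exactly $\tau^{-3}$ times in expectation, and reports how many triangles it found.

\subsubsection{Spreading the triangles over the vertices}

We can afford to sample vertices at rate $1/\tau$. This suffices if the triangles are distributed among the vertices so that no vertex is responsible for more than $O(t^{2/3})$ of them. In~\cite{ELRS}, this is arranged by testing vertices and discarding those that lie in too many triangles. We use the following rule instead.
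\begin{quote}
Give each triangle to its vertex of lowest degree. A vertex of degree at most $\tau$ keeps what it is given. Any other vertex divides what it is given equally among its neighbors.
\end{quote}
A vertex keeps at most $\tau^2$ triangles. It also receives at most $t/\tau$ from its neighbors, because each of them passes on less than a $1/\tau$ fraction of its own triangles. So the \emph{load} of every vertex is at most $\tau^2+t/\tau$, which is $O(t^{2/3})$ for the intended $\tau$. This bound is deterministic, and no triangle is lost.

\subsubsection{Estimating the load of a vertex}

From a sampled vertex $x$ we generate random edges $(u,v)$, where $u$ is $x$ itself or a high-degree neighbor of $x$. We then try to close each such edge into a triangle by sampling neighbors of $u$. The three levels of sampling have rates $1/\tau$, $\lambda/\tau^2$ and $1/\lambda$, where $\lambda$ plays the role of $\sqrt m$. A single lemma on random sums gives the mean and variance at every level.

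\subsubsection{Doing without estimates of $m$ and $t$}

The product of the three rates does not depend on $\lambda$, so the estimator is unbiased whatever $\lambda$ is. For this reason a crude value, computed from the degrees in one sample, is good enough, and there is no failure event to account for. To find $\tau$, we halve it until the estimator finds two triangles on average.

\subsection{A high level discussion of the lower bound}

For each of the two terms we exhibit a triangle-free graph and $M$ modifications of it with $\Theta(t)$ triangles each, such that any one query reveals at most one modification. Then $\Omega(M)$ queries are needed, just as for finding a single $1$ among $M$ bits.

\subsection{Related Work}

\subsubsection{Sublinear algorithms for graph parameters}

Feige~\cite{Fei} and Goldreich and Ron~\cite{GR} estimated the number of edges, and Gonen, Ron and Shavitt~\cite{GRS} the number of stars. The triangle bounds were extended to cliques by Eden, Ron and Seshadhri~\cite{ERS}. If uniform random edges are also available, there are simple algorithms for arbitrary subgraphs~\cite{AKK,FGP}. The one in~\cite{AKK}, like ours, bounds the variance of a nested unbiased estimator. In our model the lack of random edges is the main difficulty.

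\subsubsection{Earlier proofs of the triangle bounds}

Several of our ingredients are taken from~\cite{ELRS} and from Seshadhri's note~\cite{Ses}: drawing edges out of a vertex sample, closing an edge with about $d_u/\sqrt m$ random neighbors of its lower endpoint $u$, searching geometrically, and storing the answers to queries. Ordering vertices by degree goes back to Chiba and Nishizeki~\cite{CN}. The idea of reaching a high-degree vertex through a sampled neighbor appears in~\cite{ERS,ERedge,EMR}.

The closest work is~\cite{ELRR}, which already applies this idea with the degree threshold $t^{1/3}$ and thereby avoids the heavy-vertex test. It divides triangles into low, medium and high ones, with a sampler for each type. Two of the samplers need a preprocessed vertex sample that is \emph{typical}, in that every vertex above the threshold has close to its expected number of neighbors in the sample. This takes a Chernoff bound and a union bound, and costs a logarithmic factor. The estimate of $m$ is imported from~\cite{Fei,GR}, and the search for $t$ from~\cite{ERS}.

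Our contribution is to show that these steps can be dropped. The load bound (Claim~\ref{clm:load}) replaces typicality, and a single procedure handles all triangles. Lemma~\ref{lem:lambda} replaces the edge-counting algorithm. The search is analyzed with the same variance bound as the estimator.

The graphs in our lower bound are not new. Hiding a small dense subgraph is from~\cite{ELRS}, and the switching construction is from~\cite{ERlb}. We only replace the reduction from set disjointness by the folklore argument for the query complexity of OR.

\section{Preliminaries}

The input is a simple graph $G=(V,E)$ with $V=\{1,\dots,n\}$. We write $d_v$ for the degree of $v$ and $\Gamma_v$ for its list of neighbors, which is in arbitrary order. One query returns a degree $d_v$, an entry of a list $\Gamma_v$, or whether $(u,v)\in E$. As usual, arithmetic operations (including integer square roots) and drawing a uniform integer take unit time.

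Write $u\prec v$ if $(d_u,u)$ is lexicographically smaller than $(d_v,v)$. For an ordered pair $(u,v)$ of adjacent vertices, let $t_{uv}$ be the number of triangles $\{u,v,w\}$ with $u\prec v\prec w$. Let $t_u=\sum_{v\in\Gamma_u}t_{uv}$ be the number of triangles whose \emph{first} vertex is $u$, so that $\sum_u t_u=t$. Finally, let
\[
h=\max_u\,\bigl|\{v\in\Gamma_u: u\prec v\}\bigr| .
\]

\begin{claim}\label{clm:h}
There are $h$ vertices of degree at least $h$, and hence $h\le\sqrt{2m}$. Moreover, $t_{uv}\le h$ for every edge $(u,v)$, and $\sum_{(u,v)\in E,\;u\prec v}d_u\le 2mh$.
\end{claim}

\begin{proof}
If $u$ attains the maximum, then its $h$ later neighbors all have degree at least $d_u\ge h$. Their degrees sum to at most $2m$, so $h^2\le 2m$. The other two bounds hold because each $u$ has at most $h$ later neighbors.
\end{proof}

All our sampling is done by one routine. For a list $L$ and a rate $p>0$, which may exceed $1$, $\Sample(L,p)$ rounds $p|L|$ up or down at random to an integer $R$ with $\EX[R]=p|L|$. It then returns $R$ independent uniform entries of $L$, in time $O(1+R)$. Samples are multisets, and every call to a procedure uses fresh randomness.

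\begin{lemma}\label{lem:sum}
Let a random variable $Y_a$ be given for each $a\in L$. Let $Z$ be the sum, over all $a$ in $\Sample(L,p)$, of independent copies of $Y_a$. Then
\[
\EX[Z]=p\sum_{a\in L}\EX[Y_a]
\qquad\text{and}\qquad
\var[Z]\le p\sum_{a\in L}\EX[Y_a^2].
\]
In particular, if $\EX[Y_a^2]\le b\cdot\EX[Y_a]$ for all $a$, then $\var[Z]\le b\cdot\EX[Z]$.
\end{lemma}

\begin{proof}
We may assume that $L$ is nonempty. Then $Z$ is a sum of $R$ independent copies of $Y=Y_a$, where $a\in L$ is uniform, so $\EX[Z]=\EX[R]\,\EX[Y]$. The variance of $R$ is at most the fractional part of $p|L|$, and hence at most $\EX[R]$. By the law of total variance,
\[
\var[Z]=\EX[R]\,\var[Y]+\var[R]\,\EX[Y]^2\le\EX[R]\,\EX[Y^2]. \qedhere
\]
\end{proof}

\section{The Algorithm}

We first define the loads, then analyze the estimator for an arbitrary $\tau\in[1,n]$, and finally search for $\tau$.

\subsection{The load of a vertex}

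\begin{definition}
The \textsf{load} of a vertex $x$ is
\[
\load(x)=\mathbf{1}[d_x\le\tau]\cdot t_x+\sum_{u\in\Gamma_x:\;d_u>\tau}\frac{t_u}{d_u}\;.
\]
\end{definition}

\begin{claim}\label{clm:load}
The loads sum to $t$, and each of them is at most $\tau^2+t/\tau$.
\end{claim}

\begin{proof}
A vertex $u$ contributes either $t_u$ to its own load, or $t_u/d_u$ to each of $d_u$ loads. So the total is $\sum_u t_u=t$. The first term of $\load(x)$ is at most $\tau^2$ since $t_x\le d_x^2$, and the second is at most $\sum_u t_u/\tau=t/\tau$.
\end{proof}

\subsection{An unbiased estimator}

\procbox{
$\Count(\tau)$
\begin{compactenum}
\item Let $D$ be the sum of the degrees in $\Sample(V,1/\tau)$, and set $\lambda=\tau+\lfloor\sqrt{\tau D}\rfloor$ and $N=0$.
\item For each $x$ in a new $\Sample(V,1/\tau)$:
\begin{compactenum}
\item If $d_x\le\tau$, then for each $v$ in $\Sample(\Gamma_x,\lambda/\tau^2)$, add $\Close(x,v)$ to $N$.
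\item For each $u$ in $\Sample(\Gamma_x,\lambda/\tau^2)$ with $d_u>\tau$, pick a uniform $v\in\Gamma_u$ and add $\Close(u,v)$ to $N$.
\end{compactenum}
\item Return $N$.
\end{compactenum}
\medskip
$\Close(u,v)$
\begin{compactenum}
\item If $v\prec u$, return $0$.
\item Return the number of $w$ in $\Sample(\Gamma_u,1/\lambda)$ such that $v\prec w$ and $(v,w)\in E$.
\end{compactenum}
}

\begin{lemma}\label{lem:lambda}
$\EX[\lambda]\le\tau+\sqrt{2m}$ and $\EX[h/\lambda]\le6$.
\end{lemma}

\begin{proof}
The first bound follows from $\EX[\tau D]=2m$ and Jensen's inequality. For the second, assume that $h>0$. Fix $h$ vertices of degree at least $h$, and let $B$ be the number of samples in Step~1 that fall among them. By Lemma~\ref{lem:sum}, $\var[B]\le\EX[B]=h/\tau$. So by Chebyshev's inequality, $B<h/(2\tau)$ with probability at most $4\tau/h$. In that case we use $\lambda\ge\tau$. Otherwise $\lambda^2\ge\tau D\ge\tau hB\ge h^2/2$. Therefore $\EX[h/\lambda]\le(4\tau/h)(h/\tau)+\sqrt2<6$.
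\end{proof}

\begin{lemma}\label{lem:var}
Let $\mu=t/\tau^3$. The output of $\Count(\tau)$ satisfies $\EX[N]=\mu$ and $\var[N]\le\mu(\mu+8)$.
\end{lemma}

\begin{proof}
Condition on $\lambda$, and let $b=1+h/\lambda$. We apply Lemma~\ref{lem:sum} at each of the three levels, starting from the innermost.

The value $C$ of $\Close(u,v)$ is a sum of indicators over a sample. Hence $\var[C]\le\EX[C]=t_{uv}/\lambda\le h/\lambda$, and so $\EX[C^2]\le b\cdot\EX[C]$. The last inequality remains true when we average over a random $v$.

Let $N_x$ be the amount added to $N$ by one iteration of Step~2 with the vertex $x$. It consists of two independent sums, from Steps~2(a) and~2(b), whose terms all satisfy that inequality. Hence $\var[N_x]\le b\cdot\EX[N_x]$. By Claim~\ref{clm:load},
\[
\EX[N_x]=\frac{\lambda}{\tau^2}\left(\mathbf{1}[d_x\le\tau]\cdot\frac{t_x}{\lambda}+\sum_{u\in\Gamma_x:\;d_u>\tau}\frac{t_u}{d_u\lambda}\right)=\frac{\load(x)}{\tau^2}\le1+\mu .
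\]
It follows that $\EX[N_x^2]\le(b+1+\mu)\,\EX[N_x]$.

At the outermost level we get
\[
\EX[N\mid\lambda]=\sum_{x}\frac{\load(x)}{\tau^3}=\mu
\qquad\text{and}\qquad
\var[N\mid\lambda]\le\left(2+\frac h\lambda+\mu\right)\mu .
\]
The conditional mean does not depend on $\lambda$, so $\var[N]=\EX[\var[N\mid\lambda]]\le(8+\mu)\mu$ by Lemma~\ref{lem:lambda}.
\end{proof}

\begin{lemma}\label{lem:time}
The expected running time of $\Count(\tau)$ is $O(n/\tau+m^{3/2}/\tau^3)$.
\end{lemma}

\begin{proof}
The running time is proportional to one plus the number of samples drawn. In expectation, $2n/\tau$ vertices are drawn from $V$. Given $\lambda$, Steps~2(a) and~2(b) draw $O(m\lambda/\tau^3)$ neighbors in expectation.

Each ordered edge $(u,v)$ is passed to $\Close$ exactly $\lambda/\tau^3$ times in expectation. Indeed, if $d_u\le\tau$ then Step~2(a) produces it $\frac1\tau\cdot\frac{\lambda}{\tau^2}$ times. Otherwise, Step~2(b) produces it $\frac1\tau\cdot\frac{\lambda}{\tau^2}\cdot\frac1{d_u}$ times from each of the $d_u$ neighbors $x$ of $u$. A call draws $d_u/\lambda$ samples in expectation if $u\prec v$, and none otherwise. By Claim~\ref{clm:h}, all calls together draw at most $2mh/\tau^3$ samples in expectation.

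Averaging over $\lambda$ with Lemma~\ref{lem:lambda} gives $O(n/\tau+m/\tau^2+m^{3/2}/\tau^3)$. The middle term is at most the last one if $\tau\le\sqrt m$, and at most $1\le n/\tau$ otherwise.
\end{proof}

\subsection{The final algorithm}

\procbox{
$\Estimate(\eps)$

\smallskip
Let $K=\lceil10^4/\eps^2\rceil$. In round $j=0,1,2,\dots$, set $\tau_j=n/2^j$ and do the following.
\begin{compactenum}
\item If $\tau_j<1$, return the exact count, obtained by checking every $w\in\Gamma_u$ for every edge $(u,v)$ with $u\prec v$.
\item Let $\oN_j$ be the average of $K$ runs of $\Count(\tau_j)$. If $\oN_j\ge2$, return $\tau_j^3\,\oN_j$.
\end{compactenum}
}

\begin{theorem}\label{thm:upper}
For every graph and every $\eps\in(0,1)$, with probability at least $5/6$ the output $\widehat t$ of $\Estimate(\eps)$ satisfies $(1-\eps)t\le\widehat t\le(1+\eps)t$. For $t\ge1$, the expected running time is $O(\eps^{-2}(n/t^{1/3}+m^{3/2}/t))$, and the algorithm can be implemented with expected query complexity $O(\eps^{-2}n/t^{1/3}+\min\{m,\eps^{-2}m^{3/2}/t\})$.
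\end{theorem}

\begin{proof}
Let $\mu_j=t/\tau_j^3$, so that $\mu_0<1$ and $\mu_{j+1}=8\mu_j$. Let $J$ be the first round in which $\mu_J\ge4$ or $\tau_J<1$. In both cases $\mu_J<32$. For the analysis, we regard $\oN_j$ as drawn in advance for every $j$ with $\tau_j\ge1$.

\medskip\noindent\emph{Correctness.}
By Lemma~\ref{lem:var} and Chebyshev's inequality, the probability that $|\oN_j-\mu_j|\ge\eps$ for some $j\le J$ is at most
\[
\sum_{j\le J}\frac{\mu_j(\mu_j+8)}{K\eps^2}\le\frac{40}{10^4}\cdot\frac87\cdot32<\frac16 .
\]
Suppose that this does not happen. Then the algorithm stops by round $J$, since either $\oN_J>3$ or that round counts exactly. If it stops in round $j$ because $\oN_j\ge2$, then $\mu_j>1$, and so $|\oN_j-\mu_j|<\eps\mu_j$. Multiplying by $\tau_j^3$ gives $|\widehat t-t|<\eps t$.

\medskip\noindent\emph{Running time.}
Let $c_j=K(n/\tau_j+m^{3/2}/\tau_j^3)$, so that $2c_j\le c_{j+1}\le8c_j$. If round $j$ is reached, its expected time is $O(c_j)$ by Lemma~\ref{lem:time}. The same holds for the exact count, which takes $O(n+m^{3/2})$ time by Claim~\ref{clm:h}. Any round $j\ge J$ with $\tau_j\ge1$ has $\mu_j\ge4$, so
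\[
\Pr[\oN_j<2]\le\frac{\mu_j(\mu_j+8)}{K(\mu_j/2)^2}\le\frac{12}{K}<\frac1{16}.
\]
The rounds are independent, so round $J+i$ is reached with probability at most $16^{-i}$. The expected total time is therefore of order
\[
\sum_{j\le J}c_j+\sum_{i\ge1}16^{-i}\,8^i\,c_J\le3c_J .
\]
This is the claimed bound, because $\tau_J>(t/32)^{1/3}$. The same sum with $Kn/\tau_j$ in place of $c_j$ shows that $O(Kn/t^{1/3})$ vertices are drawn from $V$ in expectation, where the exact count is charged $n$ draws.

\medskip\noindent\emph{Query complexity.}
Store all answers in a hash table, and never repeat a query. Precede each pair query $(v,w)$ by reading the next entry of $\Gamma_v$. Once $\Gamma_v$ has been read completely, answer such pair queries from the table. This changes the expected running time by a constant factor, so the bound on the time also bounds the number of queries.

In addition, there are now at most $2m$ neighbor queries, at most $2m$ pair queries, and at most $2m$ degree queries to non-isolated vertices. An isolated vertex is queried only when it is drawn from $V$. So the expected number of queries is also $O(Kn/t^{1/3}+m)$, and we take the smaller of the two bounds.
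\end{proof}

\section{A Lower Bound}

Say that an algorithm \textsf{detects triangles} if, on every input, with probability at least $2/3$ it outputs $0$ when the graph is triangle-free and a positive number otherwise. Every multiplicative-approximation algorithm detects triangles, whatever its approximation factor.

\begin{theorem}\label{thm:lower}
Let ALG detect triangles. For all $n\ge8$, $1\le m\le\binom n2$ and $1\le t\le m^{3/2}$, there is a graph with $n$ vertices, $\Theta(m)$ edges and $\Theta(t)$ triangles on which the expected number of queries of ALG is $\Omega(n/t^{1/3}+\min\{m,m^{3/2}/t\})$.
\end{theorem}

Let $k=\lceil\sqrt m/10\rceil$, so that $k^2=\Theta(m)$ and $5k\le n$. Replacing $t$ by $\min\{t,k^3\}$ changes it by a factor of at most $1000$, so we assume that $t\le k^3$.

\subsection{Hiding one graph among many}

\begin{lemma}\label{lem:hide}
Let $G_0,G_1,\dots,G_M$ be graphs on $V$, with fixed neighbor lists, of which only $G_0$ is triangle-free. Suppose that for each query, at most one $G_\ell$ answers differently from $G_0$. Then ALG makes at least $M/36$ queries in expectation on some $G_\ell$ with $\ell\ge1$.
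\end{lemma}

\begin{proof}
Let $Q=M/6$, and let $\mathcal{E}_\ell$ be the event that ALG, run on $G_\ell$, outputs a positive number after at most $Q$ queries. Fix the coins of ALG. All but at most $Q$ of the graphs answer its first $\lfloor Q\rfloor$ queries on $G_0$ just as $G_0$ does. For these graphs, $\mathcal{E}_\ell$ occurs if and only if $\mathcal{E}_0$ does. Averaging over the coins,
\[
\sum_{\ell=1}^M\Pr[\mathcal{E}_\ell]\le M\cdot\Pr[\mathcal{E}_0]+Q\le\frac M3+\frac M6=\frac M2 .
\]
Hence $\Pr[\mathcal{E}_\ell]\le1/2$ for some $\ell\ge1$. On this $G_\ell$ the output is positive with probability at least $2/3$, so with probability at least $1/6$ ALG makes more than $Q$ queries.
\end{proof}

\subsection{A lower bound of $n/t^{1/3}$}

Let $G_0$ consist of $K_{k,k}$ and $n-2k$ isolated vertices, and let $q=\lceil t^{1/3}\rceil\le k$. Among the isolated vertices, choose $M=\lfloor(n-2k)/(3q)\rfloor\ge n/(10q)$ disjoint blocks of size $3q$. Obtain $G_\ell$ from $G_0$ by placing the complete tripartite graph $K_{q,q,q}$ on the $\ell$th block.

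Then $G_\ell$ has $\Theta(k^2)$ edges and $q^3=\Theta(t)$ triangles. It answers a query differently from $G_0$ only if the queried vertices lie in its block. So Lemma~\ref{lem:hide} applies with $M=\Omega(n/t^{1/3})$.

\subsection{A lower bound of $\min\{m,m^{3/2}/t\}$}

Take vertices $a_i,a_i',b_j,b_j'$ for $1\le i,j\le k$, and a set $S$ of $s=\min\{t,k\}$ further vertices. The remaining vertices are isolated. In $G_0$, the vertices of $S$ are adjacent to every $a_i$ and every $b_j$, and each pair $(i,j)$ contributes the edges $(a_i,b_j')$ and $(a_i',b_j)$. These two edges occupy position $j$ in the lists of $a_i$ and $a_i'$, and position $i$ in the lists of $b_j$ and $b_j'$.

To \textsf{switch} $(i,j)$ is to replace these two edges by $(a_i,b_j)$ and $(a_i',b_j')$, in the same positions. A switch changes no degree. It changes four list entries and four vertex pairs, none of which is changed by any other switch.

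Whichever pairs are switched, the graph has $\Theta(k^2)$ edges, the set $S$ is independent, and the rest of the graph is bipartite. So the triangles are exactly the sets formed by a vertex of $S$ and an edge $(a_i,b_j)$. Thus $G_0$ has no triangles, and every switch adds $s$ of them.

Let $r=\lceil t/s\rceil$, so that $r\le k^2$ and $t\le rs\le2t$. Choose $M=\lfloor k^2/r\rfloor$ disjoint groups of $r$ pairs $(i,j)$, and obtain $G_\ell$ by switching the pairs in the $\ell$th group. Each $G_\ell$ has $rs=\Theta(t)$ triangles, and Lemma~\ref{lem:hide} applies with
\[
M\ge\frac{k^2}{2r}\ge\frac{k^2s}{4t}=\frac14\min\left\{k^2,\frac{k^3}{t}\right\}=\Omega\!\left(\min\left\{m,\frac{m^{3/2}}{t}\right\}\right).
\]

\subsection{Wrapping things up}

Theorem~\ref{thm:lower} follows by using whichever of the two constructions gives the larger bound.

The lower bound is also stated in~\cite{ELRS} for \emph{random new-neighbor} queries, which return a uniform edge at $u$ among those that ALG has not yet seen. This version follows from ours. To simulate such a query, ask for $d_u$ and read the unread entries of $\Gamma_u$ in random order until an unseen edge appears. After $Q$ queries ALG has seen at most $Q$ edges, and only the entries of these edges have been read. Hence the simulation makes at most $3Q$ standard queries.

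\end{document}
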